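# Algebraic traveling waves: a sharp degree bound, a classification, and transcendence of the remaining waves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider the equation
$$u_t=u_{xx}+\varphi(u)u_x+f(u),\tag{1}$$
where $\varphi$ and $f$ are real polynomials. A *traveling wave* of speed $c$ is a solution $U(x-ct)$ with $U:\mathbb R\to\mathbb R$ nonconstant and tending to zeros of $f$ at $\pm\infty$. With $g=c+\varphi$, the profile satisfies
$$\ddot U+g(U)\dot U+f(U)=0.\tag{2}$$
Following Gasull and Giacomini [GG], the wave is *algebraic* if $U$ and $\dot U$ satisfy a nontrivial polynomial relation.

In the phase plane we use coordinates $x,y$, a prime denotes $d/dx$, and
$$X=y\,\partial_x-(g(x)y+f(x))\,\partial_y .$$
An *invariant curve* is an irreducible $P\in\mathbb C[x,y]$ that divides $XP$. For an algebraic wave, the irreducible relation between $U$ and $\dot U$ is an invariant curve.

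Throughout we allow $f,g\in\mathbb C[x]$, with leading terms $f_dx^d$ and $g_mx^m$, and assume
$$g\neq0,\qquad d>2m+1.\tag{H}$$
When $\varphi=0$, this says only that $c\ne0$ and $f$ is nonlinear. If $g=0$, conservation of energy makes every wave algebraic. (The literature on Liénard systems interchanges the letters $f$ and $g$.)

### Previous results

Gasull and Giacomini reduced the existence of algebraic waves to the existence of invariant curves. Their criterion gives no bound on the degree of the curve. They settled one equation, the Fisher–Kolmogorov equation $u_t=u_{xx}+u(1-u)$. Its only algebraic fronts are those of Ablowitz and Zeppetella [AZ], with $c=5/\sqrt6$.

Binomial reaction terms were later treated by Valls [V] and Demina [D1]. Explicit waves for special reaction terms have been found by ansatz [K, De]. Żołądek [Z] studied invariant curves of Liénard systems, in particular those of degree one and two in $y$.

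The strongest general result I know under (H) is due to Demina [D2, Theorem 4.4]. It writes an invariant curve as a product over $N_+$ Puiseux series of one family and $N_-$ of another. It shows that $N_+=N_-$ when $d$ is even, and that $N_\pm=1$ when $N_\mp=0$. It leaves $N_++N_-$ unbounded. The same paper characterizes Liouvillian integrability, which by Singer's theorem [S] restricts Liouvillian solutions. Without (H) there is no uniform degree bound, even for quadratic Liénard systems [DV].

### New results

**Theorem 1 (sharp degree bound).** *Under* (H), *every invariant curve satisfies*
$$\deg_yP\le3,\qquad \deg P\le \tfrac32(d+1).$$
*If $d$ is even, then $\deg_yP=2$. The value $\deg_yP=3$ is attained by a real monotone traveling wave.*

The bound does not depend on the speed or on the coefficients. It turns the search for the curves in the criterion of [GG] into a finite system of polynomial equations.

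Call $(f,g)$ *exceptional* if $g=c$ is constant and, with $z=x-x_0$ for some $x_0\in\mathbb C$,
$$f=f_dz^d+\frac{2(d+1)c^2}{(d+3)^2}\,z .$$
In that case a direct computation shows that
$$H=\Big(y+\frac{2c}{d+3}z\Big)^2+\frac{2f_d}{d+1}z^{d+1}\quad\text{satisfies}\quad XH=-\frac{2(d+1)c}{d+3}H.\tag{3}$$

**Theorem 2 (all polynomial reaction terms).** *Let $g=c\neq0$, and let $f$ be any polynomial of degree $d\ge2$. The invariant curves are exactly the following.*

* *For odd $d$: the curves $y-q(x)$, where $q$ is a polynomial with $f=-q(q'+c)$.*
* *For even $d$: the curve $H$ if $(f,c)$ is exceptional, and none otherwise.*

For even $d$, an algebraic wave of $u_t=u_{xx}+f(u)$ with nonzero speed therefore requires
$$f=u-u^d,\qquad |c|=\frac{d+3}{\sqrt{2d+2}},$$
up to an affine change of $u$ and a rescaling of $x$ and $t$. This is the case solved by Kaliappan [K]. The Fisher–Kolmogorov theorem of [GG] is the case $d=2$. For $d=3$, which includes the Nagumo equation, every algebraic wave of nonzero speed solves a Riccati equation $\dot U=q(U)$.

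The definition in [GG] was motivated by the observation that all explicit waves known to its authors are algebraic. Under (H) this observation becomes a theorem. Call a function *solvable* if it lies in the top field of a tower
$$\mathbb C=K_0\subset K_1\subset\dots\subset K_r$$
of differential fields of meromorphic germs, where each step is of one of two kinds:

* $K_{i+1}/K_i$ has transcendence degree at most one;
* $K_{i+1}$ is generated over $K_i$ by a solution of a homogeneous linear differential equation over $K_i$, together with its derivatives.

Solvable functions include the elementary, Liouvillian, elliptic, Bessel and hypergeometric functions and their compositions.

**Theorem 3 (solvable implies algebraic).** *Under* (H), *a traveling wave is solvable if and only if it is algebraic.*

For the Fisher–Kolmogorov equation, [GG] excludes a relation between one front and its derivative. We exclude every relation among any number of fronts.

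**Theorem 4 (algebraic independence).** *Let $U_1,\dots,U_r$ be pairwise distinct wave profiles of $u_t=u_{xx}+u(1-u)$, with speeds $c_i\ge2$, $c_i\ne5/\sqrt6$. The speeds may coincide, and profiles may be translates of one another. Then $U_1,\dot U_1,\dots,U_r,\dot U_r$ are algebraically independent over $\mathbb C$.*

The proofs start from the factorization at infinity used in [D2]. The idea of using Puiseux series over a differential field for transcendence questions comes from Nishioka's work on Painlevé equations; see [N] and [FJMN]. The latter proves analogues of Theorems 3 and 4 for equations $\ddot U=\dot U\,h(U)$ with $h$ rational. The new ingredients are a discriminant identity, which gives $|N_+-N_-|\le1$, and a computation with the first four moments of the branches.

## 2. Branches at infinity

Let $K\supseteq\mathbb C$ be an algebraically closed field with a $\mathbb C$-linear derivation $\partial$. Let $\delta$ be any $\mathbb C$-linear derivation of $K$ commuting with $\partial$, for example $\partial$ itself. Both act coefficientwise on polynomials and series. For Theorems 1 and 2 one may take $K=\mathbb C$ and $\partial=\delta=0$.

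Put $D=\partial+X$. In Sections 2–4, $P\in K[x,y]$ is irreducible and $DP=kP$ with $k\in K[x,y]$. Set
$$n=\frac{d+1}{2}>m+1 .$$

We work with formal Puiseux series in $1/x$ over $K$. The degree of a series is its largest exponent. The symbols $O(x^r)$ and $o(x^r)$ mean degree $\le r$ and degree $<r$, and $\sim$ indicates the leading term. Such estimates can be differentiated.

Write $P=p_0(x)y^N+\cdots$. Then $k=k_1(x)y+k_0(x)$, and the coefficient of $y^{N+1}$ gives $p_0'=k_1p_0$. Hence $k_1=0$ and $p_0\in K$. So $N\ge1$, and we normalize $p_0=1$.

Factor $P=\prod_{j=1}^N(y-y_j)$ with distinct Puiseux series $y_j$. Differentiating $P(x,y_j)=0$ and using $(DP)(x,y_j)=0$ gives
$$\partial y_j+y_jy_j'+gy_j+f=0.\tag{4}$$
It follows that $D(y-y_j)=-(g+y_j')(y-y_j)$, so
$$k=-Ng-S',\qquad S=\sum_j y_j\in K[x].\tag{5}$$

If $\deg y_j\le m+1$, no term in (4) can cancel $f$. So $\deg y_j>m+1$, and the leading terms of $y_jy_j'$ and $f$ cancel:
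$$y_j\sim\pm\alpha x^n,\qquad n\alpha^2=-f_d .$$
In particular, $\deg P=nN$. Let $N_\pm$ be the number of roots of each sign. Choose $\alpha$ so that
$$e:=N_+-N_-\ge0 .$$

**Lemma 5.** *If $y_i\ne y_j$ have the same sign, then $\deg(y_i-y_j)=-n$. Moreover, $\delta y_j=O(x^{-n})$ for every $j$.*

*Proof.* Suppose $\deg v=n$, $w\neq0$ and $\partial w+(vw)'+gw=0$. If $\deg w\ne-n$, then $(vw)'$ has degree $\deg w+n-1>\deg w+m$ and cannot cancel. So $\deg w=-n$.

By (4), this applies to $w=y_i-y_j$ with $v=(y_i+y_j)/2$. It also applies to $w=\delta y_j$, if nonzero, with $v=y_j$. ∎

Roots of opposite signs differ by a series of degree $n$. Hence
$$\Delta:=\prod_{i\ne j}(y_i-y_j)=\prod_jP_y(x,y_j)\in K[x]\quad\text{has degree }n(N-e^2).\tag{6}$$

## 3. The discriminant identity

**Lemma 6.** *Suppose $e\neq0$. Then $n$ is an integer, $\delta P=0$ and $e=1$. The rational function $R=\Delta/\prod_jy_j$ satisfies*
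$$\frac{R'}{R}=\frac{k(k+g)}{f},\tag{7}$$
*and $T=fR$ is a polynomial of degree $n-1$.*

*Proof.* Since $S\sim e\alpha x^n$ is a polynomial, $n$ is an integer.

Suppose $\delta P\ne0$. Its degree in $y$ is less than $N$, so it vanishes at no $y_j$. Thus
$$\prod_j(\delta P)(x,y_j)=(-1)^N\Delta\prod_j\delta y_j$$
is a nonzero polynomial. By Lemma 5 and (6), its degree is at most $-ne^2<0$. This contradiction gives $\delta P=0$.

In particular $\partial P=0$, so $\partial y_j=0$. Equations (4) and (5) now give
$$y_j'=-g-\frac f{y_j},\qquad \frac{(y_i-y_j)'}{y_i-y_j}=\frac{f}{y_iy_j},\qquad k=\sum_j\frac f{y_j}.\tag{8}$$
Therefore
$$\frac{R'}R=f\sum_{i\neq j}\frac1{y_iy_j}+f\sum_j\frac1{y_j^2}+g\sum_j\frac1{y_j}=\frac{k(k+g)}f .$$
So $R$ has no zeros or poles away from the zeros of $f$.

Let $f(\xi)=0$, and expand the roots of $P$ in Puiseux series in $x-\xi$. Since $XP=kP$, they again satisfy (8). Number them so that their orders are $v_1\ge\dots\ge v_N\ge0$. If $v_1\geq1$, then $f=-y_1(y_1'+g)$ shows that
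$$v_1\le\operatorname{ord}_\xi f,\tag{9}$$
and (9) is trivial if $v_1<1$. The factors $\pm(y_1-y_j)$ of $\Delta$ give $\operatorname{ord}_\xi\Delta\ge2\sum_{j\ge2}v_j$. Hence
$$\operatorname{ord}_\xi R\ge-v_1\ge-\operatorname{ord}_\xi f .$$

Thus $T$ is a nonzero polynomial. By (6), its degree is $2n-1-ne^2$. This forces $e=1$. ∎

## 4. Moments and the degree bound

If $N_-=0$, Lemma 6 gives $N=1$. Assume now that $N_-\ge1$.

Let $Y_\pm$ be the mean of the roots of sign $\pm$. For a root of sign $\pm$, put $\eta_j=y_j-Y_\pm=O(x^{-n})$. Let $V_\pm=O(x^{-2n})$ be the sum of the $\eta_j^2$ over the roots of that sign. Averaging (4) gives
$$\partial Y_\pm+Y_\pm Y_\pm'+gY_\pm+f=-\frac{V_\pm'}{2N_\pm}=O(x^{-2n-1}).\tag{10}$$
Write $Y_\pm=b\pm a$. Then
$$\partial a+(ab)'+ga=O(x^{-2n-1}),\qquad \partial b+aa'+bb'+gb+f=O(x^{-2n-1}).\tag{11}$$
Both right-hand sides vanish when $N=2$. We have $a\sim\alpha x^n$ and $\partial a=O(x^{-n})$, so the first equation gives
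$$b\sim\beta x^{m+1},\qquad \beta=-\frac{g_m}{n+m+1}\ne0.\tag{12}$$

**Lemma 7.** *If $b=B+O(x^{-n})$ and $a^2=Q+O(1)$ with $B,Q\in K[x]$, then $N=2$.*

*Proof.* Put $G=(y-B)^2-Q$. Then $G(x,y_j)=O(1)$ for all $j$. The elementary symmetric functions of the $G(x,y_j)$ are polynomials in $x$, so they lie in $K$. As $K$ is algebraically closed, $G(x,y_1)=h\in K$. Thus $P$ divides $G-h$, and $N\le2$. ∎

**Lemma 8.** *If $e=0$, then $N=2$. If in addition $m=0$ or $\delta P\ne0$, then $(f,g)$ is exceptional. If $e=m=0$ and $\partial=0$, then $P=H$.*

*Proof.* Both $b=S/N$ and $\sum_j(y_j-b)^2=Na^2+V_++V_-$ are polynomials. Lemma 7 gives $N=2$. Thus $P=(y-b)^2-Q$ with $Q=a^2\in K[x]$, and (11) becomes
$$\partial Q+bQ'+2(b'+g)Q=0,\qquad f=-\tfrac12Q'-b(b'+g).\tag{13}$$

By Lemma 5, $\delta b=0$ and $\delta Q=2a\,\delta a\in K$. In particular, $\partial Q\in K$. Applying $\delta$ to the first equation of (13) gives
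$$\partial\delta Q+2(b'+g)\,\delta Q=0 .$$
By (12), $b'+g$ has degree exactly $m$. So $\delta P\neq0$ forces $m=0$.

Now let $m=0$ and $g=c$. Then $b=\beta z$, where $z=x-x_0$, $x_0\in K$ and $\beta=-c/(n+1)$. Also $b'+c=-n\beta$. The first equation of (13) reads $\beta(zQ'-2nQ)=-\partial Q$. Hence
$$Q=\alpha^2z^{2n}+\frac{\partial Q}{2n\beta},\qquad f=f_dz^d+n\beta^2z .$$
Since $f(x_0)=0$, we have $x_0\in\mathbb C$. So $(f,g)$ is exceptional, and $P=H$ when $\partial=0$. ∎

**Lemma 9.** *If $e=1$, then $N\le3$.*

*Proof.* Suppose $N\geq5$. Then $2N_--N_+$ and $2N_+-N_-$ are both nonzero. By Lemma 6, $\partial y_j=0$ and (8) holds.

*Step 1: a relation between $V_+$ and $V_-$.* Put
$$A=\frac{2a}N,\qquad \mu=N_+N_-N,\qquad \rho=N_+^2-N_+N_-+N_-^2 .$$
According to the sign of $y_j$, the difference $y_j-S/N$ equals $N_-A+\eta_j$ or $-N_+A+\eta_j$. The central moments $M_r=\sum_j(y_j-S/N)^r$ are polynomials in $x$. The $\eta_j$ of each sign sum to zero, so
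$$\begin{aligned}
M_2&=\mu A^2+V_++V_-,\\
M_3&=-\mu A^3+3A(N_-V_+-N_+V_-)+O(x^{-3n}),\\
M_4&=\mu\rho A^4+6A^2(N_-^2V_++N_+^2V_-)+O(x^{-2n}).
\end{aligned}\tag{14}$$
Define
$$Z_\pm=2N(2N_\mp-N_\pm)A^2V_\pm=O(1).$$
Since $3N_\mp^2-\rho=N(2N_\mp-N_\pm)$, we obtain
$$M_4-\frac\rho\mu M_2^2=Z_++Z_-+O(x^{-2n}).$$
The left side is a polynomial of degree at most $0$. So, for some $C\in K$,
$$Z_++Z_-=C+O(x^{-2n}).\tag{15}$$

*Step 2: $C=0$.* We have $V_\pm=N_\pm^{-1}\sum_{i<j}(y_i-y_j)^2$, summed over pairs of roots of sign $\pm$. By (8) and (10),
$$V_\pm'=\frac{2f}{Y_\pm^2}V_\pm+O(x^{-4n-1}),\qquad \frac{A'}A=\frac f{Y_+Y_-}+O(x^{-4n-1}).$$
Consequently
$$Z_\pm'=\frac{\chi Z_\pm}{Y_\pm}+O(x^{-2n-1}),\qquad \chi:=\frac{4bf}{Y_+Y_-}\sim4n\beta x^m.\tag{16}$$
Differentiating (15) and using (16) gives $Z_+Y_-+Z_-Y_+=O(x^{-m-1})$. Combining this with (15) gives
$$Z_\pm=\frac C2\Big(1\pm\frac ba\Big)+O(x^{-n-m-1}).\tag{17}$$
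Insert the expression for $Z_+$ in (16) and compare coefficients of $x^{m-n}$:
$$\frac{C\beta}{2\alpha}(m+1-n)=\frac{C\beta}{2\alpha}\,4n .$$
As $m+1-n<0$ and $\beta\neq0$, we get $C=0$.

*Step 3: conclusion.* Now (17) gives $V_\pm=O(x^{-3n-1})$. This is where we use $2N_\mp-N_\pm\ne0$. By (14),
$$M_2=\mu A^2\big(1+O(x^{-5n-1})\big),\qquad M_3=-\mu A^3\big(1+O(x^{-5n-1})\big).$$
We use the Wronskian argument familiar from the Mason–Stothers theorem. The polynomial
$$3M_2'M_3-2M_2M_3'=M_2M_3\Big(3\frac{M_2'}{M_2}-2\frac{M_3'}{M_3}\Big)$$
is $O(x^{-2})$, hence zero. So $M_2^3/M_3^2\in K$, and $M_2$ is a square in $K[x]$.

Therefore $A$ is a polynomial up to $O(x^{-4n-1})$. The same holds for $a=NA/2$ and $b=(S-a)/N$. Lemma 7 gives $N=2$, a contradiction. ∎

Lemmas 6, 8 and 9 show that $(N_+,N_-)$ is $(1,0)$, $(1,1)$ or $(2,1)$. If $d$ is even, then $n\notin\mathbb Z$, so only $(1,1)$ occurs. Since $\deg P=nN$, the bounds of Theorem 1 follow.

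We will also need the following consequence.

**Proposition 10.** *If $(f,g)$ is not exceptional, the monic polynomial $P$ lies in $\mathbb C[x,y]$.*

*Proof.* By Lemmas 6 and 8, $\delta P=0$ whenever $\delta$ commutes with $\partial$. In particular $\partial P=0$, so $XP=kP$. We may therefore repeat the argument with $\partial$ replaced by $0$. It follows that every $\mathbb C$-linear derivation of $K$ kills the coefficients of $P$. These coefficients are then algebraic over $\mathbb C$, so they lie in $\mathbb C$. ∎

## 5. Sharpness in Theorem 1

Put $\theta=1+x^4$ and
$$Q=x^2\theta(9\theta^3-8),\qquad W=x^3(27\theta^6-36\theta^3+8),$$
$$\sigma=\tfrac12(5x+7x^5+3x^9),\qquad \ell=\tfrac12(7-21x^4-27x^8).$$
The pair $Q,W$ comes, by base change and twist, from the classical rational elliptic surface with fibres $I_9,I_1,I_1,I_1$. We need only the following identities, which are checked by expansion:
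$$Q^3-W^2=64x^{10}(3+3x^4+x^8),$$
$$6\ell Q=3\sigma Q'-2W',\qquad 6\ell W=2\sigma W'-3QQ'.$$
Define
$$g=-\ell-\sigma'=-6-7x^4,$$
$$f=\sigma\ell-Q'=\tfrac x4\big(27-728x^4-2421x^8-2268x^{12}-729x^{16}\big).$$
Here $m=4$ and $d=17$, so (H) holds.

Let $w=y-\sigma$ and $P=w^3-3Qw+2W$. Then $Xw=\ell w+Q'$, and
$$XP-3\ell P=(6\ell Q+2W'-3\sigma Q')\,w+(2\sigma W'-3QQ'-6\ell W)=0 .$$

*The polynomial $P$ is irreducible.* Otherwise it has a root $w=r\in\mathbb C[x]$, and $r(0)=0$. Substituting $2W=3Qr-r^3$ gives
$$4(Q^3-W^2)=(Q-r^2)^2(4Q-r^2).$$
Both $Q-r^2$ and $4Q-r^2$ are nonzero multiples of $x^2$. Their difference $3Q$ has degree $18$, so one of them has degree at least $18$. The right side then has degree greater than $18$, while the left side has degree $18$.

*The curve carries a wave.* For $x>0$ the discriminant $108(Q^3-W^2)$ is positive. So $P$ has three distinct real roots in $y$, each analytic in $x$. Let $y_*$ be the smallest.

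After the scalings $w=xv$ at $0$ and $w=x^9v$ at infinity, the limiting cubics are $(v+1)^2(v-2)$ and $(v-3)^2(v+6)$. Hence $y_*\sim\frac32x$ as $x\to0^+$, and $y_*\sim-\frac92x^9$ as $x\to\infty$. So $y_*$ has a first positive zero $x_1$. Since $y_*y_*'+gy_*+f=0$, we have $f(x_1)=0$.

A solution of $\dot U=y_*(U)$ starting in $(0,x_1)$ is defined on $\mathbb R$, increases from $0$ to $x_1$, and satisfies (2). It is a wave of speed $-6$ for (1) with $\varphi=-7u^4$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Take $K=\mathbb C$ and $g=c$.

If $N=1$, then $d$ is odd, and (4) says that $P=y-q$ with $f=-q(q'+c)$. If $N=2$, Lemma 8 gives $P=H$, and $H$ is irreducible exactly when $d$ is even. Conversely, all these curves are invariant. It remains to exclude $N=3$.

Suppose $N=3$. Then $e=1$, $n\ge2$ and $S=3b+a$. Put $\gamma=3nc/(n+1)$. By (5), (11) and (12),
$$k=-a'-\gamma+o(1),\qquad f=-aa'+O(x)=-aa'\big(1+o(x^{1-n})\big).$$
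Substituting in (7) gives
$$\frac{R'}R=-\frac{a'}a-\frac{2\gamma-c}{a}+o(x^{-n}).$$
Hence, for some $\lambda\ne0$,
$$aR=\lambda\Big(1+\frac{2\gamma-c}{(n-1)\alpha}\,x^{1-n}+o(x^{1-n})\Big),$$
and so
$$T=fR=-\lambda\Big(a'+\frac{n(2\gamma-c)}{n-1}+o(1)\Big).$$
Both $T$ and $k$ are polynomials. We obtain the exact identity
$$T=\lambda(k-\kappa),\qquad \kappa=\frac{n(2\gamma-c)}{n-1}-\gamma=\frac{2nc}{n-1}.$$

Since $\deg T=n-1\geq1$, the polynomial $T$ has a root $\xi$, and $k(\xi)=\kappa$. By (7), $R$ cannot vanish where $f\ne0$, so $f(\xi)=0$. As $\kappa(\kappa+c)\ne0$ and $R'/R$ has only simple poles, $\xi$ is a simple zero of $f$. Taking residues in (7) gives
$$\frac{\kappa(\kappa+c)}{f'(\xi)}=\operatorname{ord}_\xi T-1\ge0 .$$
Because $\kappa/c>0$, the number $f'(\xi)/c^2$ is real and positive.

Now evaluate $k=\sum_j f/y_j$ at $\xi$, using the expansions of the roots in $x-\xi$. By (9), each root has order at most $1$. Roots of order less than $1$ contribute zero. A root $y_j\sim\lambda_j(x-\xi)$ satisfies
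$$\lambda_j^2+c\lambda_j+f'(\xi)=0 .$$
It contributes $f'(\xi)/\lambda_j$, which is the other root of this quadratic.

Thus $\kappa/c$ is a sum, possibly empty, of roots of $t^2+t+f'(\xi)/c^2$. These roots have negative real part. This contradicts $\kappa/c>0$. ∎

At the end of [GG, §3.1], the authors raise the question whether $u_t=u_{xx}-q(u)(q'(u)+r)$ has algebraic waves at other speeds. (We normalize the diffusion coefficient to $1$.)

**Corollary 11.** *Let $\deg q=n\ge2$. This equation can have an algebraic wave of speed $c\notin\{0,\pm r\}$ only if, for some $x_0$ and some choice of sign,*
$$q=\alpha(x-x_0)^n+\frac{r\pm nc}{n^2-1}(x-x_0).$$

*Proof.* By Theorem 2, $q(q'+r)=q_1(q_1'+c)$ for a polynomial $q_1$. Replacing $(q_1,c)$ by $(-q_1,-c)$ if necessary, we may assume that $q$ and $q_1$ have the same leading term.

Write $q=p+h$ and $q_1=p-h$. Then $\deg h<n$ and
$$2(ph)'+(r-c)p+(r+c)h=0 .$$
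Comparing leading terms gives $h=\frac{c-r}{2n+2}z$ with $z=x-x_0$. The equation becomes $2(zp'-np)=-(r+c)z$. So $p=\alpha z^n+\frac{r+c}{2n-2}z$, and $q=p+h$ has the stated form. ∎

## 7. Proof of Theorem 3

All differential fields below contain $\mathbb C$, and their derivations vanish on $\mathbb C$.

**Lemma 12.** *Suppose $(f,g)$ is not exceptional. Let $U$ solve* (2) *in a differential field $E$, with $U,\dot U$ algebraically independent over $\mathbb C$. For every differential subfield $F\subseteq E$, the transcendence degree of $F(U,\dot U)$ over $F$ is $0$ or $2$.*

*Proof.* Suppose it is $1$, and let $K$ be the algebraic closure of $F$. The ideal of relations between $U$ and $\dot U$ over $K$ is generated by an irreducible polynomial $P$. Differentiating $P(U,\dot U)=0$ shows that $P$ divides $DP$. By Proposition 10, we may take $P\in\mathbb C[x,y]$. This contradicts independence over $\mathbb C$. ∎

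If a wave $U$ is algebraic, then $\mathbb C(U,\dot U)$ is a differential field of transcendence degree one. So $U$ is solvable.

If $(f,g)$ is exceptional, every wave is algebraic. Indeed, (3) gives $H(U,\dot U)=Ce^{\omega s}$ with $\omega$ real and nonzero. Since $U$ has finite limits, $\dot U\to0$ along some sequence tending to $+\infty$ and along some sequence tending to $-\infty$. So $H(U,\dot U)$ is bounded along both sequences, and $C=0$.

Now let $U$ be a wave that is not algebraic. Then $(f,g)$ is not exceptional, and Lemma 12 applies. Suppose $U\in K_r$ for a tower as in the definition. We show by induction that $U,\dot U$ are algebraically independent over each $K_i$, which is absurd for $i=r$.

A step of transcendence degree at most one lowers the transcendence degree of the pair $(U,\dot U)$ by at most one. By Lemma 12, it therefore preserves independence.

For a linear step, write $K_{i+1}=K_i(\mathbf z)$ with $\dot{\mathbf z}=M\mathbf z$, where $M$ is a square matrix over $K_i$. Adjoin to $K_r$ a matrix $\Phi$ of new indeterminates, and set $\dot\Phi=M\Phi$. Then $U,\dot U$ remain independent over $K_i(\Phi)$.

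The entries of $\Phi^{-1}\mathbf z$ have derivative zero. Adjoining them to $K_i(\Phi)$ one at a time gives differential extensions of transcendence degree at most one, and each of these preserves independence. The resulting field contains $K_{i+1}$. This completes the induction. ∎

## 8. Proof of Theorem 4

Here $f=x-x^2$. For $c\ge2$, the pair $(f,c)$ is exceptional only when $c=5/\sqrt6$. The next lemma is the Painlevé test of [AZ], written for Puiseux series.

**Lemma 13.** *Let $c\ge2$, $c\ne5/\sqrt6$. Over any field containing $\mathbb C$, every formal Puiseux series solution $v(\tau)$ of $\ddot v+c\dot v+v-v^2=0$ at $\tau=0$ is a power series.*

*Proof.* If $v$ has negative order, its leading term must be $6\tau^{-2}$.

Suppose $v$ has a nonintegral exponent, and let $\nu$ be the least one. The coefficient of $\tau^{\nu-2}$ in the equation gives $\nu(\nu-1)=12$ if $v$ has negative order, and $\nu(\nu-1)=0$ otherwise. Both equations have only integer roots. So $v$ is a Laurent series.

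It remains to exclude $v=\sum_{j\ge0}a_j\tau^{j-2}$ with $a_0=6$. Put $c=5\varepsilon$ and $a_{-1}=0$. For $j\geq1$,
$$(j+1)(j-6)a_j=-5\varepsilon(j-3)a_{j-1}-a_{j-2}+\sum_{0<i<j}a_ia_{j-i}.$$
This gives
$$a_1=-6\varepsilon,\quad a_2=\frac{1-\varepsilon^2}2,\quad a_3=-\frac{\varepsilon^3}2,\quad a_4=\frac{1-35\varepsilon^4}{40},\quad a_5=\frac{11\varepsilon}{120}-\frac{79\varepsilon^5}{24}.$$
For $j=6$ the recurrence reads $0=\frac52\varepsilon^2(36\varepsilon^4-1)$, which is false for these values of $c$. ∎

Suppose Theorem 4 fails, and take a counterexample with $r$ minimal. The profiles are analytic on $\mathbb R$, so they lie in a common differential field. By Theorem 2, each pair $U_i,\dot U_i$ is algebraically independent over $\mathbb C$. Hence $r\ge2$.

Let $K$ be the algebraic closure of $\mathbb C(U_i,\dot U_i:i\ge3)$. Put $x=U_1$, $y=\dot U_1$ and $v=U_2$. By minimality, $x,y$ are algebraically independent over $K$, and $v\notin K$. The derivation on $K[x,y]$ is the operator $D$ of Section 2, with $g=c_1$. The pair $v,\dot v$ is algebraically dependent over $K(x,y)$. By Lemma 12, $L=K(x,y,v)$ is a finite extension of $K(x,y)$.

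*Step 1: $v\in K[x,y]$.* Let $\pi\in K[x,y]$ be irreducible. By Proposition 10 and Theorem 2, $\pi$ does not divide $D\pi$.

Let $F$ be an algebraic closure of the fraction field of $K[x,y]/(\pi)$. The Taylor map
$$K[x,y]\to F[[\tau]],\qquad h\mapsto\sum_{j\ge0}(D^jh\bmod\pi)\,\frac{\tau^j}{j!},$$
is a homomorphism of $\mathbb C$-algebras that carries $D$ to $d/d\tau$. It sends $\pi$ to a series of order one, and it sends polynomials prime to $\pi$ to units. It therefore embeds $K(x,y)$ in $F((\tau))$, with $\operatorname{ord}_\pi$ corresponding to $\operatorname{ord}_\tau$.

Consider any extension of this embedding to an embedding of $L$ in the Puiseux field over $F$. It respects derivations, because derivations extend uniquely to algebraic extensions in characteristic zero. By Lemma 13, it sends $v$ into $F[[\tau]]$, and hence sends $L$ into $F((\tau))$.

The Puiseux field is algebraically closed, so every valuation of $L$ above $\operatorname{ord}_\pi$ arises from such an embedding. Thus $L$ is unramified above $\pi$, and $v$ has no pole there.

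This holds for every $\pi$. By the Zariski–Nagata purity theorem, a finite normal cover of a smooth variety that is unramified in codimension one is étale. The affine plane over an algebraically closed field of characteristic zero has no nontrivial connected finite étale cover. (For both facts see [SGA1].) Applying them to the normalization of $\mathbb A^2_K$ in $L$ gives $L=K(x,y)$. Since $v$ has no poles, $v\in K[x,y]$.

*Step 2: $v=x$.* Give $x$ weight $2$ and $y$ weight $3$. Then $D$ raises weight by at most one. From
$$v^2=D^2v+c_2Dv+v\tag{18}$$
we get $2\operatorname{wt}(v)\le\operatorname{wt}(v)+2$. So $v=\lambda x+\mu$ with $\lambda,\mu\in K$, and $\lambda\ne0$ because $v\notin K$.

The coefficient of $x^2$ in (18) gives $\lambda=1$. The coefficient of $x$ then gives $\mu=0$. Hence $U_2=U_1$, a contradiction. ∎

## References

[AZ] M. J. Ablowitz and A. Zeppetella, Explicit solutions of Fisher's equation for a special wave speed, *Bull. Math. Biol.* 41 (1979), 835–840.

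[De] K. A. Dekhnich, An exact traveling waves solution for a special class of semilinear equations, arXiv:2609.03974.

[D1] M. V. Demina, Liouvillian integrability of the generalized Duffing oscillators, *Anal. Math. Phys.* 11 (2021).

[D2] M. V. Demina, Integrability and solvability of polynomial Liénard differential systems, arXiv:2110.14306.

[DV] M. V. Demina and C. Valls, On the Poincaré problem and Liouvillian integrability of quadratic Liénard differential equations, *Proc. Roy. Soc. Edinburgh Sect. A* 150 (2020).

[FJMN] J. Freitag, R. Jaoui, D. Marker and J. Nagloo, On the equations of Poizat and Liénard, arXiv:2201.03838.

[GG] A. Gasull and H. Giacomini, Explicit traveling waves and invariant algebraic curves, arXiv:1305.2775.

[K] P. Kaliappan, An exact solution for travelling waves of $u_t=Du_{xx}+u-u^k$, *Physica D* 11 (1984), 368–374.

[N] K. Nishioka, Algebraic independence of Painlevé first transcendents, *Funkcial. Ekvac.* 47 (2004), 351–360.

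[S] M. F. Singer, Liouvillian first integrals of differential equations, *Trans. Amer. Math. Soc.* 333 (1992), 673–688.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.

[V] C. Valls, Algebraic traveling waves for the generalized Newell–Whitehead–Segel equation, *Nonlinear Anal. Real World Appl.* 36 (2017).

[Z] H. Żołądek, Algebraic invariant curves for the Liénard equation, *Trans. Amer. Math. Soc.* 350 (1998), 1681–1701.
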